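# The critical threshold for continuous planar Gaussian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a continuous centered stationary Gaussian field on $\mathbb R^2$ with covariance function $\kappa$, and let $\mathcal D_p=\{f\ge -p\}$. Rivera and Vanneuville showed that the critical level of this percolation model is $0$ for the Bargmann–Fock field. Muirhead, Rivera and Vanneuville extended this to smooth non-degenerate isotropic fields with $\kappa(x)=o((\log\log|x|)^{-2-\delta})$. We prove that $\mathcal D_p$ has a unique unbounded component for $p>0$, and none for $p<0$, in two wider settings: when $\kappa(x)=o(1/\log\log|x|)$, with no symmetry, and when $f$ is isotropic and ergodic, with no rate of decay. Neither setting requires smoothness, non-degeneracy or positive correlations. If $\kappa(x)=O(|x|^{-\alpha})$ with $\alpha\neq1$, we also show that supercritical crossings at scale $R$ fail with probability at most $C\exp(-cR^{\min(\alpha,1)})$. Our tools include a sharp threshold result for arbitrary families of paths and a sprinkled decoupling inequality with a Gaussian error term.

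## 1. Main results

Throughout the paper, $f$ is an a.s. continuous, centered, stationary Gaussian field on $\mathbb R^2$. Its **covariance function** is $\kappa(x)=\mathbb E[f(0)f(x)]$, normalized by $\kappa(0)=1$. We call $f$ **isotropic** if $\kappa$ is radial. We ask for which $p\in\mathbb R$ the **excursion set** $\mathcal D_p=\{f\ge -p\}$ has an unbounded connected component. Since $f$ and $-f$ have the same law, the expected threshold is $p=0$.

Alexander [Ale96] proved that $\mathcal D_0$ has a.s. only bounded components if $\kappa\ge0$ and $f$ is ergodic, is $C^1$, and a.s. has no critical point at any given level. Using the box-crossing estimates of Beffara and Gayet [BG17], Rivera and Vanneuville located the threshold for one field.

**Theorem 1.1** ([RV20]). *If $\kappa(x)=e^{-|x|^2/2}$, then a.s. $\mathcal D_p$ has a unique unbounded component when $p>0$, and none when $p\le0$.*

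Muirhead and Vanneuville [MV20] extended this to a class of smooth, symmetric, positively correlated fields with integrable covariance. The most general result known to us is the following.

**Theorem 1.2** ([MRV23]). *Assume that $f$ is isotropic and a.s. $C^3$, that $(f(0),f(x),\nabla f(0),\nabla f(x))$ is non-degenerate for all $x\ne0$, and that $\kappa(x)(\log\log|x|)^{2+\delta}\to0$ at infinity for some $\delta>0$. Then a.s. $\mathcal D_p$ has a unique unbounded component when $p>0$, and none when $p<0$.*

It is asked in [MRV23] whether the smoothness, the symmetry and the rate of decay are needed. Our main result removes smoothness and non-degeneracy, together with either one of the other two assumptions.

**Theorem 1.3.** *Assume one of the following:*

- **(H1)** *$\kappa(x)\log\log|x|\to0$ as $|x|\to\infty$;*
- **(H2)** *$f$ is isotropic and $\kappa(x)\to0$ as $|x|\to\infty$.*

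*Then a.s. $\mathcal D_p$ has a unique unbounded component for every $p>0$, and none for every $p<0$. Moreover, if $p>0$ and $H$ is a closed half-plane, then a.s. $\mathcal D_p\cap H$ has an unbounded component.*

Among isotropic fields, (H2) is equivalent to ergodicity and cannot be weakened. Indeed, if it fails, then $f$ is the sum of a non-degenerate Gaussian constant $Z$ and a multiple of a field satisfying (H2), so the threshold is the random number $-Z$. Without symmetry, ergodicity is not enough, as fields that depend on one coordinate show.

Our second result is quantitative. Let $\mathrm{Cross}_p(a,b)$ be the event that a path in $\mathcal D_p\cap([0,a]\times[0,b])$ joins the left and right sides of this rectangle.

**Theorem 1.4.** *Assume that $\kappa(x)=O(|x|^{-\alpha})$ for some $\alpha>0$, $\alpha\ne1$. For all $p,\rho>0$ there are $c,C>0$ such that, for all $R>0$,*
$$\mathbb P[\mathrm{Cross}_p(\rho R,R)]\ge1-C\exp\big(-cR^{\min(\alpha,1)}\big).$$

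By results of Muirhead and Severo [MS22], the exponent is optimal under this hypothesis. Earlier bounds of this kind required much faster decay, a moving average representation, or a finite-range decomposition [RV20, MV20, Sev22, MS22, Mui22]. The random plane wave, $\kappa(x)=J_0(|x|)$, has none of these. For this field Theorem 1.4 gives the error $Ce^{-c\sqrt R}$. This improves the error $Ce^{-c\sqrt{\log R}}$ of [MRV23] and the polynomial errors obtainable from [Mui23].

We leave three questions open. The first is the level $p=0$ outside the scope of [Ale96]. The second is exponential decay for the random plane wave. The third is the removal of symmetry and rate at the same time. In that direction, the case $p<0$ of Theorem 1.2 is proved in [MRV23] under square symmetry and $\kappa\to0$, which we do not recover.

**Organization of the paper.**

- Section 2 describes the strategy and states the intermediate results.
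- Section 3 derives Theorems 1.3 and 1.4 from them.
- Sections 4 to 6 contain their proofs.

**Related works.** For fields with a finite-range decomposition and polynomial decay, Muirhead [Mui22] proved percolation for $p>0$ without symmetry. Our proofs borrow the following ideas.

- The use of hypercontractivity to concentrate threshold levels comes from [Cha14, Riv21, MRV23]. These works need to show that the point where the threshold is attained is delocalized. We instead average over translations, in the spirit of the symmetrizations in [BR06, DRT18].
- Interlacing paths in a half-plane are a standard device of Russo–Seymour–Welsh theory [BR06, Tas16, KT23]. Half-plane arguments go back to Harris [Har60]; see [KK26] for a recent one without positive association.
- The idea that tortuous crossings reach down to small scales, which underlies Lemma 4.4, is due to Köhler-Schindler and Tassion [KT23]. Adapting the shape of boxes to a model without symmetry appears in Sheffield's non-coexistence theorem [She05]. Both works assume positive association.
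- The recursion of Subsection 3.2 is that of [RV20], with sprinkling as in [MV20]. The auxiliary Gaussian variable of Section 6 is taken from [Mui23].

**A note on vocabulary.** A *path* is a continuous map from a compact interval to $\mathbb R^2$, often identified with its image. An *$\ell$-path of $g$* is a path on which $g>\ell$. A *family* is a non-empty set of paths, all contained in one bounded set. A path *crosses* a rectangle if it stays in it and has its endpoints on two specified opposite sides. We write $B(x,r)$ for the closed disc and $\bar\kappa(r)=\sup_{|x|\ge r}|\kappa(x)|$. The existence of an $\ell$-path in a given set of paths is an open condition in $C(\mathbb R^2)$, hence an event.

## 2. Proof strategy and intermediate results

We do not start from box-crossing estimates. We first rule out large $\varepsilon$-paths that arch over the origin, which already produces an unbounded component. We then show that long $\varepsilon$-paths must be almost straight in every linear system of coordinates. In well-chosen coordinates this leaves no room for them at all, which gives uniqueness, the case $p<0$, and the starting point for Theorem 1.4.

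### 2.1. Thresholds and duality

We use two standard facts of planar topology.

- **(F1)** Let $a,b,c,d$ be in cyclic order on the boundary of a closed Jordan domain. In this domain, every path from $a$ to $c$ meets every path from $b$ to $d$.
- **(F2)** Let $g$ be continuous and $\ell<\ell'$. If no $\ell$-path of $g$ crosses a topological rectangle between two given opposite sides, then a path in $\{g<\ell'\}$ crosses it between the other two. If no $\ell$-path crosses a topological annulus, then the annulus contains a Jordan curve in $\{g<\ell'\}$ surrounding its hole.

The **threshold** of a family $\mathcal A$ is
$$T_{\mathcal A}(g)=\sup_{\gamma\in\mathcal A}\min_\gamma g .$$
Thus $T_{\mathcal A}(g)>\ell$ if and only if $\mathcal A$ contains an $\ell$-path of $g$. The map $T_{\mathcal A}$ is non-decreasing, commutes with the addition of constants, and is $1$-Lipschitz for the supremum norm on a compact set. In particular $T_{\mathcal A}(f)$ has moments of all orders.

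**Lemma 2.1.** *Let $\sigma$ be a rigid motion that preserves the law of $f$. If every path of $\mathcal A$ meets every path of $\sigma\mathcal A$, then $\mathbb E\,T_{\mathcal A}(f)\le0$.*

*Proof.* If $\gamma$ meets $\gamma'$, then $\min_\gamma f+\min_{\gamma'}(-f)\le0$. Hence $T_{\mathcal A}(f)+T_{\sigma\mathcal A}(-f)\le0$, and the two terms have the same law. ∎

### 2.2. Sharp thresholds for arbitrary families

For $v\in\mathbb R^2$, let $\mathcal A^v=\{\gamma+tv:\gamma\in\mathcal A,\ |t|\le1\}$. Up to this thickening, every family has a sharp threshold.

**Proposition 2.2.** *Let $g$ be a continuous centered stationary Gaussian field of variance at most $1$. Let $\mathcal A$ be a family, $v\ne0$, $N\ge2$ an integer and $\varepsilon\in(0,1]$. Let $\omega\ge0$ satisfy $\mathbb E[g(0)g(x)]\le\omega$ whenever $|x|\ge|v|/N$, and set $\delta=\omega+(\log N)^{-1/3}$. Then both*
$$\mathbb P\big[T_{\mathcal A}(g)>\mathbb E\,T_{\mathcal A^v}(g)+\varepsilon\big]\quad\text{and}\quad\mathbb P\big[T_{\mathcal A^v}(g)<\mathbb E\,T_{\mathcal A}(g)-\varepsilon\big]\tag{2.1}$$
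*are at most $60\exp(-\varepsilon^2/(500\delta))$.*

Under (H1), this bound is summable over dyadic scales. Under (H2) it need not be, but its almost sure consequence survives.

**Proposition 2.3.** *Assume (H2) and let $f_k=f(2^k\,\cdot)$. For every family $\mathcal A$ and every $v\ne0$, a.s.*
$$\limsup_{k\to\infty}\big(T_{\mathcal A}(f_k)-\mathbb E\,T_{\mathcal A^v}(f_k)\big)\le0 .$$

Both propositions are proved in Section 5. Call a sequence $(A_n)$ of invertible linear maps of $\mathbb R^2$ **expanding** if $\|A_n^{-1}\|\to0$.

**Corollary 2.4.** *Assume that $\kappa\to0$ at infinity. Let $(A_n)$ be expanding, $\mathcal A$ a family and $v\ne0$.*

1. *For every $\varepsilon>0$, the probabilities (2.1) with $g=f\circ A_n$ tend to $0$.*
2. *If $\liminf_n\mathbb P[T_{\mathcal A}(f\circ A_n)>\ell]>0$, then $\mathbb P[T_{\mathcal A^v}(f\circ A_n)>\ell']\to1$ for every $\ell'<\ell$.*

*Proof.* We have $|A_nv|\to\infty$. For the first item, apply Proposition 2.2 to $f$, $A_n\mathcal A$ and $A_nv$, with $N=\lfloor|A_nv|^{1/2}\rfloor$. For the second, use the first item twice with the vector $v/2$. Applied to $\mathcal A$, it gives $\liminf_n\mathbb E\,T_{\mathcal A^{v/2}}(f\circ A_n)\ge\ell$. Applied to $\mathcal A^{v/2}$, it then gives the claim. ∎

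By stationarity and symmetry, the conclusion of the second item also holds for each translate of $\mathcal A^v$, and for $-f$.

### 2.3. Arches and annuli

For a unit vector $u$, let $\mathrm{Arch}_\varepsilon(u,r)$ be the event that some $\varepsilon$-path of $f$ meets both half-lines $\mathbb R_+u$ and $\mathbb R_-u$ but avoids $B(0,r)$.

**Proposition 2.5.** *Assume (H1) or (H2). For every $\varepsilon>0$, $\sup_u\mathbb P[\mathrm{Arch}_\varepsilon(u,r)]\to0$ as $r\to\infty$.*

Let $\mathrm{Arm}_\varepsilon(g)$ be the event that an $\varepsilon$-path of $g$ joins $[-1,1]^2$ to $\partial[-20,20]^2$.

**Proposition 2.6.** *Assume (H1) or (H2). For every $\varepsilon>0$ there is an expanding sequence $(A_n)$ such that $\mathbb P[\mathrm{Arm}_\varepsilon(f\circ A_n)]\to0$.*

These two results are proved in Section 4.

### 2.4. A decoupling inequality

The last ingredient is needed only for Theorem 1.4 and is proved in Section 6. Muirhead [Mui23] obtained such an inequality with an error of order $\omega/\varepsilon^2$, and asked whether a Gaussian error is possible.

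**Proposition 2.7.** *Let $\mathcal A_1,\mathcal A_2$ be families of paths contained in compact sets $K_1,K_2$, and let $T_i=T_{\mathcal A_i}(f)$. Let $\omega>0$ satisfy $\kappa(x-y)\le\omega$ on $K_1\times K_2$. For all $\ell\in\mathbb R$ and $\varepsilon>0$,*
$$\mathbb P[T_1>\ell+\varepsilon,\ T_2>\ell+\varepsilon]\le\mathbb P[T_1>\ell]\,\mathbb P[T_2>\ell]+4e^{-\varepsilon^2/(8\omega)}.$$

## 3. Proofs of the phase transition theorem and of the decay estimate

### 3.1. Proof of Theorem 1.3

Fix $\varepsilon>0$ and a closed half-plane $H$. By stationarity we may assume that $\partial H=\mathbb Ru$. By Proposition 2.5, a.s. $\mathrm{Arch}_\varepsilon(u,r)$ fails for some $r$. Then, for every $M>r+1$, no $\varepsilon$-path joins the two flat sides of the half-annulus $\{x\in H:r+1\le|x|\le M\}$. By (F2), a path in $\{f<2\varepsilon\}\cap H$ joins its two half-circles.

The points of the inner half-circle where $f\le2\varepsilon$ form a compact set. It is covered by finitely many components of the relatively open set $\{f<3\varepsilon\}\cap H$. Since $M$ is arbitrary, one of these components is unbounded. Applying this to $-f$ with $3\varepsilon<p$ shows that $\mathcal D_p\cap H$ has an unbounded component.

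Next, let $(A_n)$ be given by Proposition 2.6. A.s. $\mathrm{Arm}_\varepsilon(f\circ A_n)$ fails for infinitely many $n$. Since $A_n[-1,1]^2\supseteq B(0,1/\|A_n^{-1}\|)$, (F2) shows that every bounded set is surrounded by a Jordan curve in $\{f<2\varepsilon\}$. By symmetry, the same holds for $\{f>-2\varepsilon\}$.

Let $p>2\varepsilon$. Curves of the first kind avoid $\mathcal D_{-p}$, so this set has only bounded components. Curves of the second kind lie in $\mathcal D_p$. Any two unbounded components of $\mathcal D_p$ meet a common such curve, so they coincide. Letting $\varepsilon\to0$ along a sequence completes the proof. ∎

### 3.2. Proof of Theorem 1.4

Let $\varepsilon=p/3$ and $\zeta=\min(\alpha,1)$. Let $\beta>0$ be a small constant, depending only on $\alpha$ and $\varepsilon$, to be fixed below. Since (H1) holds, Proposition 2.6 gives an invertible linear map $A$ such that $g=f\circ A$ satisfies
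$$\mathbb E[g(0)g(x)]\le\beta|x|^{-\alpha}\qquad\text{and}\qquad40\,\mathbb P[\mathrm{Arm}_\varepsilon(g)]\le e^{-1}/100 .$$

A *short crossing* of a rectangle is a crossing between its two long sides. Let $a(r,\ell)$ be the largest probability, over axis-parallel $2r\times r$ rectangles, of a short crossing by an $\ell$-path of $g$. Covering a long side with $40$ translates of $[-1,1]^2$ gives $a(40,\varepsilon)\le e^{-1}/100$.

A short crossing of $[0,5r]\times[0,r]$ either stays in one of the four rectangles $[ir,(i+2)r]\times[0,r]$, $0\le i\le3$, or contains a horizontal crossing of one of the three squares $[jr,(j+1)r]\times[0,r]$, $1\le j\le3$. At level $\ell$, it therefore has probability at most $7a(r,\ell)$. The same holds with the axes exchanged.

If $0<b\le1/2$ and $r'=(2+b)r$, a short crossing of a $2r'\times r'$ rectangle contains short crossings of two $5r\times r$ rectangles at distance $br$. Proposition 2.7 gives
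$$a\big((2+b)r,\ell+\varepsilon b\big)\le49\,a(r,\ell)^2+4\exp\Big(-\frac{\varepsilon^2b^{2+\alpha}r^\alpha}{8\beta}\Big).\tag{3.1}$$

Fix $n\ge1$. Set $r_0=40$, $\ell_0=\varepsilon$ and, for $0\le k<n$,
$$b_k=\frac18\Big(\frac1{(k+1)^2}+\frac1{(n-k)^2}\Big),\qquad r_{k+1}=(2+b_k)r_k,\qquad\ell_{k+1}=\ell_k+\varepsilon b_k .$$
Since $\sum b_k<1/2$, we have $40\cdot2^k\le r_k\le80\cdot2^k$ and $\ell_k\le2\varepsilon$. Let $u_k=2^{k-n+\zeta n}$. There is $c_\alpha>0$, independent of $k$ and $n$, such that
$$b_k^{2+\alpha}2^{\alpha k}\ge c_\alpha\max(1,u_{k+1}).$$
Indeed, $8b_k\ge(k+1)^{-2}$ gives the comparison with $1$, and also with $u_{k+1}=2^{k+1}$ when $\alpha>1$. When $\alpha<1$, use $8b_k\ge(n-k)^{-2}$ and $u_{k+1}=2^{1+\alpha k-(1-\alpha)(n-k)}$.

Take $\beta=\varepsilon^2c_\alpha/64$. At step $k$, the last term of (3.1) is then at most $4e^{-7-u_{k+1}}\le e^{-u_{k+1}}/200$. As $u_0\le1$ and $u_{k+1}=2u_k$, induction gives $a(r_k,\ell_k)\le e^{-u_k}/100$. In particular,
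$$a(r_n,2\varepsilon)\le\exp(-2^{\zeta n}).$$

Now let $R$ be large, and let $n$ be the largest integer with $400\cdot2^n\le R/\|A\|$. If $\mathrm{Cross}_p(\rho R,R)$ fails, (F2) gives a top-bottom crossing in $\{f<-2\varepsilon\}$. Its preimage under $A$ is a $2\varepsilon$-path of $-g$ of diameter at least $5r_n$. It starts in one of $O(1)$ squares of the grid $r_n\mathbb Z^2$, where the bound depends only on $A$ and $\rho$, and it leaves the concentric square of side $3r_n$. So it contains a short crossing of one of $O(1)$ rectangles of size $5r_n\times r_n$. This has probability at most $C\exp(-2^{\zeta n})\le C\exp(-cR^\zeta)$. Bounded values of $R$ are covered by increasing $C$. ∎

## 4. Percolation arguments

This section proves Propositions 2.5 and 2.6. We assume (H1) or (H2) throughout, and write $e_2=(0,1)$.

### 4.1. Proof of Proposition 2.5 under (H1)

We may assume $\varepsilon\le1$. Follow a path realizing $\mathrm{Arch}_\varepsilon(u,r)$ from a point of $\mathbb R_-u$ until it first hits $\mathbb R_+u$, and keep the part after its last visit to $\mathbb R_-u$. This $\varepsilon$-path lies in a closed half-plane $H$ bounded by $\mathbb Ru$. It joins $au$ to $bu$, with $a<-r$ and $b>r$.

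Let $2^k\le b-a<2^{k+1}$, so that $2^k>r$, and let $L=2^k/20$. Then $a\in[iL,(i+1)L]$ and $b\in[jL,(j+1)L]$ for some integers $-40\le i<0\le j<40$ with $j-i\ge19$.

Fix $k,H,i,j$ and a large $M$. Let $\mathcal A$ be the family of paths in $H\cap B(0,M)$ joining these two segments of $\mathbb Ru$. The endpoints of any path of $\mathcal A^{Lu}$ interlace with those of any path of $\mathcal A^{Lu}+4Lu$. By (F1) and Lemma 2.1, $\mathbb E\,T_{\mathcal A^{Lu}}(f)\le0$.

Apply Proposition 2.2 with $v=Lu$ and $N=\lfloor2^{k/2}\rfloor$. By (H1), we can take
$$\delta=\bar\kappa(2^{k/2}/20)+(\log N)^{-1/3}=o(1/\log k).$$
Hence $\mathbb P[T_{\mathcal A}(f)>\varepsilon]\le k^{-2}$ for all $k\ge k_0(\kappa,\varepsilon)$. Let $M\to\infty$ and sum over $H,i,j,k$. For large $r$, uniformly in $u$, we get
$$\mathbb P[\mathrm{Arch}_\varepsilon(u,r)]\le3200\sum_{k:\,2^k>r}k^{-2}.\qquad∎$$

### 4.2. Crossings are almost straight

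For a non-empty compact set $K$, let $\rho(K)$ be half its diameter. Let $s_K(u)=\max_{x\in K}\langle x,u\rangle$ be its support function, defined on unit vectors. A path $\gamma$ is **$\lambda$-centered** if $s_\gamma\ge\lambda\rho(\gamma)$, that is, if its convex hull contains $B(0,\lambda\rho(\gamma))$. Such a path lies in $B(0,2\rho(\gamma))$.

**Definition 4.1.** An expanding sequence $(A_n)$ is **focusing** if, for all $\varepsilon>0$ and $\lambda\in(0,1/2]$, there is $r$ with the following property. For each $n$, with probability at least $9/10$, every $\lambda$-centered $\varepsilon$-path $\gamma$ of $f\circ A_n$ satisfies $A_n\gamma\cap B(0,r)\ne\emptyset$.

**Lemma 4.2.** *Let $(A_n)$ be focusing, let $Q$ be an axis-parallel rectangle, and let $\varepsilon,\eta>0$. With probability tending to $1$, every $\varepsilon$-path of $f\circ A_n$ that crosses $Q$ from left to right stays within vertical distance $\eta$ of the line through its endpoints.*

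*Proof.* Suppose not. We will force many paths of alternating signs through a fixed disc, contradicting the continuity of $f$.

Let $\mathcal B$ be the family of left-right crossings of $Q$ that violate the conclusion. For such a crossing, the two endpoints and an offending point span a triangle in $Q$ whose area is bounded below. So there is $d>0$, depending only on $Q$ and $\eta$, such that the convex hull of each $\gamma\in\mathcal B$ contains a disc of radius $4d$.

We choose constants in the following order.

- Let $r$ be given by Definition 4.1 for the level $\varepsilon/2$ and $\lambda=d/\operatorname{diam}Q$.
- Let $\delta>0$ be such that, with probability at least $9/10$, $|f(x)-f(y)|\le\varepsilon$ for all $x,y\in B(0,r)$ with $|x-y|\le\delta$.
- Let $m$ be an integer with $m\delta>2r$, and let $\tau=d/(4m+1)$.

Split $\mathcal B$ into finitely many subfamilies, such that in each of them the convex hulls contain a common disc of radius $3d$ and the starting points lie in a segment of length $\tau$. Along a subsequence, one subfamily $\mathcal A$ satisfies $\liminf\mathbb P[T_{\mathcal A}(f\circ A_n)>\varepsilon]>0$. After translating $Q$ and $\mathcal A$, we may assume that the common disc is $B(0,3d)$.

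For $0\le i\le m$, let $\mathcal A_i=\mathcal A^{\tau e_2}+4i\tau e_2$. All paths of these families are $\lambda$-centered and cross one rectangle $Q'$ from left to right. Their starting heights increase strictly with $i$. By Corollary 2.4, with probability tending to $1$, each $\mathcal A_i$ contains an $\varepsilon/2$-path $\gamma_i$ of $(-1)^if\circ A_n$. For large $n$, with positive probability, in addition every $A_n\gamma_i$ meets $B(0,r)$ and the continuity event defining $\delta$ holds. We work on this event.

The $\gamma_i$ are pairwise disjoint. For consecutive indices this follows from the signs. If $\gamma_i$ met $\gamma_j$ with $j-i\ge2$ minimal, their union would join their starting points. By (F1) it would meet $\gamma_{i+1}$, contradicting minimality.

Choose $x_0\in A_n\gamma_0$ and $x_m\in A_n\gamma_m$ in $B(0,r)$. Suppose that $x_{i-1}\in A_n\gamma_{i-1}$ has been found on the segment $[x_0,x_m]$, with $i<m$. The set $A_n\gamma_{i-1}\cup[x_{i-1},x_m]\cup A_n\gamma_m$ lies in the convex set $A_nQ'$ and meets $A_n\gamma_i$ by (F1). By disjointness, it does so at a point $x_i\in[x_{i-1},x_m]$.

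We obtain points $x_0,\dots,x_m$, in this order on the segment, with $|f(x_i)-f(x_{i-1})|>\varepsilon$. Hence $|x_m-x_0|>m\delta>2r$, a contradiction. ∎

### 4.3. Proof of Proposition 2.5 under (H2)

Proposition 2.3 applies to a fixed bounded family, whereas an arch may be much larger than the distance between its endpoints. So we cannot repeat Subsection 4.1. We show instead that large $\varepsilon$-paths would have to be both round and straight. Recall that $f_k=f(2^k\,\cdot)$.

**Lemma 4.3.** *Assume (H2) and let $\varepsilon,\eta>0$. A.s. there is $S_0>0$ such that, for every $S\ge S_0$ and every $\varepsilon$-path $\gamma\subseteq B(0,S)$ of $f$, some $c\in\mathbb R^2$ satisfies*
$$|s_\gamma(u)-\langle c,u\rangle-\rho(\gamma)|\le\eta S\quad\text{for all unit vectors }u.$$

*Proof.* The Hausdorff distance between compact convex sets is the uniform distance between their support functions. Let $\mathcal K$ be the set of non-empty compact convex subsets of $B(0,1)$ at distance at least $\eta/4$ from every disc, points included. This set is compact.

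Fix $K\in\mathcal K$. As $K$ is not a disc, $s_K$ has a non-zero Fourier coefficient of some order $m\ge2$. Let $\sigma$ be the rotation by $\pi/m$, followed by the translation that gives $s_K$ and $s_{\sigma K}$ the same coefficients of order one. Then $\varphi=s_K-s_{\sigma K}$ is non-zero and orthogonal to $1$, $\cos$ and $\sin$.

There are unit vectors $u_1,\dots,u_4$ in cyclic order, and $\tau>0$, such that $(-1)^i\varphi(u_i)>4\tau$. This is the classical Sturm–Hurwitz argument. Otherwise $\varphi$ would be non-negative on an arc $|\theta-\theta_0|\le\theta_1$ and non-positive elsewhere, and it could not be orthogonal to $\cos(\theta-\theta_0)-\cos\theta_1$.

Let $\mathcal A$ be the family of paths whose convex hull is within distance $\tau$ of $K$, and let $v=\tau e_2$. We claim that every $\gamma\in\mathcal A^v$ meets every $\gamma'\in\sigma\mathcal A^v$. Let $C$ be the convex hull of $\gamma\cup\gamma'$, and let $z_i\in\gamma\cup\gamma'$ maximize $\langle\cdot,u_i\rangle$. Since $(-1)^i(s_\gamma-s_{\gamma'})(u_i)>0$, we have $z_2,z_4\in\gamma$ and $z_1,z_3\in\gamma'$.

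Every point of the ray $\{z_i+tu_i:t>0\}$ has $z_i$ as its nearest point in $C$. So the four rays avoid $C$ and each other, and they reach a large circle in cyclic order. By (F1), the union of $\gamma$ and the even rays meets the union of $\gamma'$ and the odd rays. The intersection must lie in $\gamma\cap\gamma'$, which proves the claim.

By Lemma 2.1 and Proposition 2.3, a.s. $T_{\mathcal A}(f_k)\le\varepsilon$ for all large $k$. By compactness of $\mathcal K$, a.s. for all large $k$ no $\varepsilon$-path of $f_k$ has its convex hull in $\mathcal K$. If $2^{k-1}<S\le2^k$, the hull of an $\varepsilon$-path $\gamma\subseteq B(0,S)$ of $f$ is thus within $\eta S/2$ of a disc. The radius of this disc is within $\eta S/2$ of $\rho(\gamma)$, and we take $c$ to be its center. ∎

**Lemma 4.4.** *Under (H2), the sequence $(2^k\mathrm{Id})_k$ is focusing.*

*Proof.* Fix $\varepsilon>0$ and $\lambda\in(0,1/2]$. Choose $\eta$ with $5\sqrt\eta+2\eta\le\lambda/12$, and let $S_0$ be given by Lemma 4.3. Let $\gamma$ be a $\lambda$-centered $\varepsilon$-path of $f$ with $\rho=\rho(\gamma)\ge S_0/2$. We show that it has a $\lambda$-centered sub-path $\gamma'$ with $\rho(\gamma')\le3\rho/4$. By iteration, every $\lambda$-centered $\varepsilon$-path then meets $B(0,S_0)$, which proves the lemma.

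Apply Lemma 4.3 to $\gamma$ with $S=2\rho$. This gives a center $c$, with error $\Delta=2\eta\rho$. Write $c=-|c|u$ with $|u|=1$. From $s_\gamma(u)\ge\lambda\rho$ we get $\rho-|c|\ge\lambda\rho/2$. Set
$$t=\max(\rho/4,|c|),\qquad\rho'=\rho-t\in[\lambda\rho/2,\,3\rho/4].$$
Take a point of $\gamma$ that maximizes $\langle\cdot,u\rangle$. By continuously enlarging a parameter interval around it, we find a sub-path $\gamma'$ through this point with $\rho(\gamma')=\rho'$. Let $c'$ be its center, given by Lemma 4.3 with the same $S$.

We have $s_{\gamma'}\le s_\gamma$, with equality at $u$. Therefore $|c'-c|\le t+2\Delta$ and $\langle c'-c,u\rangle\ge t-2\Delta$, so that
$$|c'-c-tu|^2\le8t\Delta+4\Delta^2\le24\eta\rho^2 .$$
Moreover $|c+tu|=t-|c|\le\rho'/3$, whichever term attains the maximum defining $t$. Hence
$$s_{\gamma'}\ge\rho'-|c'|-\Delta\ge\tfrac23\rho'-(5\sqrt\eta+2\eta)\rho\ge\tfrac12\rho'\ge\lambda\rho'.\qquad∎$$

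*Proof of Proposition 2.5 under (H2).* Let $\mathcal B_M$ be the family of left-right crossings of $[-1,1]\times[-M,M]$. By Lemma 4.3, a.s. for large $k$ every $\varepsilon$-path of $f_k$ in $\mathcal B_M$ has width greater than $1$ in all directions. By Lemmas 4.4 and 4.2, with probability tending to $1$ every such path lies in a strip of width $1$. So $\mathbb P[T_{\mathcal B_M}(f_k)>\varepsilon]\to0$ for all $\varepsilon,M>0$.

Since $\mathcal B_M^{e_2}\subseteq\mathcal B_{M+1}$, the first item of Corollary 2.4 gives $\limsup_k\mathbb E\,T_{\mathcal B_M}(f_k)\le0$ for every $M$. By Proposition 2.3 and invariance, for every $M$ and every rigid motion $\sigma$, a.s. $\limsup_kT_{\sigma\mathcal B_M}(f_k)\le0$.

Any path of diameter at least $10$ in $B(0,40)$ has a sub-path in one of finitely many families $\sigma\mathcal B_{40}$. Hence, a.s. for all large $k$, $f$ has no $\varepsilon$-path of diameter at least $10\cdot2^k$ in $B(0,40\cdot2^k)$.

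Finally, let $\gamma$ realize $\mathrm{Arch}_\varepsilon(u,r)$, and let $d>r$ be its distance to the origin. Its diameter is at least $2d$, so it has a sub-path of diameter $d$ in $B(0,2d)$. Choose $k$ with $10\cdot2^k\le d<20\cdot2^k$. We see that a.s., for all large $r$, $\mathrm{Arch}_\varepsilon(u,r)$ fails for all $u$ simultaneously. ∎

### 4.4. Proof of Proposition 2.6

**Lemma 4.5.** *Every expanding sequence is focusing.*

*Proof.* Let $\gamma$ be a $\lambda$-centered path that avoids the origin. The set $\Theta=\{x/|x|:x\in\gamma\}$ is a closed arc or the whole circle. For each unit vector $u$, some $x\in\gamma$ satisfies $\langle x,u\rangle\ge\lambda\rho(\gamma)\ge\lambda|x|/2$. So the complement of $\Theta$ has length at most $2\arccos(\lambda/2)\le\pi-\lambda$.

Thus $\Theta$ contains both $w_j$ and $-w_j$ for one of the vectors $w_j=(\cos j\lambda,\sin j\lambda)$, $0\le j\le2\pi/\lambda$. If $\gamma$ is an $\varepsilon$-path of $f\circ A_n$ and $A_n\gamma$ avoids $B(0,r)$, then $\mathrm{Arch}_\varepsilon(A_nw_j/|A_nw_j|,r)$ holds. Proposition 2.5 and a union bound conclude the proof. ∎

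Fix $\varepsilon>0$. We prove Proposition 2.6 at level $2\varepsilon$, using as coordinates the thinnest rectangles that are likely to be crossed. Let $q(R,h)$ be the supremum, over rotations $O$, of the probability that an $\varepsilon$-path of $f\circ O$ crosses $[-R,R]\times[-h,h]$ from left to right. Set
$$h(R)=\min\big(R,\ \inf\{h>0:q(R,h)>1/2\}\big).$$

**Claim 4.6.** *$h(R)\to\infty$ as $R\to\infty$.*

*Proof.* Fix $h>0$ and an integer $m$. The image under $O$ of a crossing meets each of the discs of radius $h$ centered at $O(iR/m,0)$, $1\le i\le m$. Let $R\to\infty$, with arbitrary rotations. The recentered restrictions of $f$ to these discs converge jointly in law to independent copies of $f|_{B(0,h)}$, because their marginal laws are fixed and their cross-covariances tend to $0$. Hence
$$\limsup_{R\to\infty}q(R,h)\le\mathbb P\Big[\max_{B(0,h)}f\ge\varepsilon\Big]^m .$$
The last probability is less than $1$, since the support of a centered Gaussian measure contains $0$. As $m$ is arbitrary, $q(R,h)\to0$. The claim follows since $q$ is non-decreasing in $h$. ∎

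**Claim 4.7.** *Let $R_n\to\infty$, let $O_n$ be rotations, and set $A_n=O_n\operatorname{diag}(R_n,h(R_n))$. For every $M$, the probability that a $2\varepsilon$-path of $f\circ A_n$ crosses $[-2,2]\times[-M,M]$ from left to right tends to $0$.*

*Proof.* By Claim 4.6 and Lemma 4.5, $(A_n)$ is focusing. For $a,b\in\frac1{10}\mathbb Z\cap[-M,M]$, let $\Lambda$ be the line through $(-2,a)$ and $(2,b)$. Let $\mathcal A$ be the family of crossings that stay within vertical distance $2/10$ of $\Lambda$. By Lemma 4.2 with $\eta=1/10$, it suffices to prove that $\mathbb P[T_{\mathcal A}(f\circ A_n)>2\varepsilon]\to0$ for each of these finitely many families.

Let $\gamma\in\mathcal A^{e_2/10}$ and $h'=3h(R_n)/10$. The path $A_n\gamma$ stays within distance $h'$ of the line $A_n\Lambda$. Its endpoints are within $h'<R_n$ of $A_n(-2,a)$ and $A_n(2,b)$, which are at least $4R_n$ apart. So it contains a lengthwise crossing of a $2R_n\times2h'$ rectangle that does not depend on $\gamma$. Therefore
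$$\mathbb P[T_{\mathcal A^{e_2/10}}(f\circ A_n)>\varepsilon]\le q(R_n,h')\le1/2 .$$
The second item of Corollary 2.4, applied along subsequences, now gives the claim. ∎

We conclude by distinguishing two cases.

*Case 1: $h(R_n)=R_n$ for some sequence $R_n\to\infty$.* Let $A_n=R_n\mathrm{Id}$. A path from $[-1,1]^2$ to $\partial[-6,6]^2$ contains a short crossing of one of four $4\times12$ rectangles. Apply Claim 4.7 with $O_n$ equal to the identity and to the quarter turn. By stationarity, $\mathbb P[\mathrm{Arm}_{2\varepsilon}(f\circ A_n)]\to0$.

*Case 2: $h(R)<R$ for all large $R$.* There is a sequence $R_n\to\infty$ with $h(6R_n)\le7h(R_n)$, since otherwise $h$ would grow faster than linearly. Then $q(6R_n,8h(R_n))>1/2$ for large $n$. We can therefore choose $O_n$ such that, with $A_n$ as in Claim 4.7, an $\varepsilon$-path of $f\circ A_n$ crosses $[-6,6]\times[-8,8]$ from left to right with probability greater than $1/2$.

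Apply Corollary 2.4 with $v=e_2$ and $\ell'=0$. With probability tending to $1$, both $[-6,6]\times[2,20]$ and $[-6,6]\times[-20,-2]$ are crossed from left to right in $\{f\circ A_n<0\}$. On this event, a $2\varepsilon$-path started in $[-1,1]^2$ can first reach the boundary of $[-6,6]\times[-20,20]$ only on a vertical side. It then contains a short crossing of $[2,6]\times[-20,20]$ or of $[-6,-2]\times[-20,20]$. By Claim 4.7, $\mathbb P[\mathrm{Arm}_{2\varepsilon}(f\circ A_n)]\to0$. ∎

## 5. Concentration of thresholds: the proofs of Propositions 2.2 and 2.3

We first reduce thresholds to smooth functions of finitely many variables.

**Lemma 5.1.** *Let $\mathcal A$ be a family of paths in a compact set $K$. There are finite sets $X_n\subseteq K$ and smooth functions $\Phi_n:\mathbb R^{X_n}\to\mathbb R$, whose gradients are everywhere probability vectors, such that for every continuous $g$,*
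$$\Phi_n(g|_{X_n})\to T_{\mathcal A}(g)\qquad\text{and}\qquad|\Phi_n(g|_{X_n})|\le1+\max_K|g|.$$

*Proof.* Take a continuous partition of unity $(\chi_x)_{x\in X_n}$ on $K$, with $\chi_x$ supported in $B(x,1/n)$. The map $y\mapsto T_{\mathcal A}(\sum_xy_x\chi_x)$ is non-decreasing and commutes with the addition of constants. Let $\Phi_n$ be its convolution with a smooth probability density supported in $[-1/n,1/n]^{X_n}$. Both properties are preserved, so the partial derivatives are non-negative and sum to $1$. The convergence follows from the uniform continuity of $g$ on $K$. ∎

### 5.1. Proof of Proposition 2.2

Let $z=v/N$, $r=|z|$ and $\Lambda=(\log N)^{1/3}$. Given a threshold $T$, define
$$S=\frac1N\sum_{j=1}^NT\big(g(\cdot+jz)\big),\qquad\text{so that}\quad\mathbb E S=\mathbb E\,T(g).$$
If $T=T_{\mathcal A^v}$, then $S\ge T_{\mathcal A}(g)$. If $T=T_{\mathcal A}$, then $S\le T_{\mathcal A^v}(g)$. So it suffices to bound $\mathbb P[|S-\mathbb ES|>\varepsilon]$. We will prove that
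$$\|S-\mathbb ES\|_m\le8\sqrt{m\delta}\qquad\text{whenever }4\le m\le\Lambda.\tag{5.1}$$
Take $m=\varepsilon^2/(64e^2\delta)$, which is at most $\Lambda$. If $m\ge4$, Markov's inequality gives the bound $e^{-m}$. In all cases we get the bound $e^{4-m}$, which implies the proposition.

By Lemma 5.1 and dominated convergence, we may prove (5.1) with $T(g)$ replaced by $\Phi(g|_X)$, where $X$ is finite and $\nabla\Phi$ is a probability vector.

*Step 1: two Gaussian inequalities.* Let $g'$ be an independent copy of $g$. Set $g_\theta=g\cos\theta+g'\sin\theta$ and $P_\theta F=\mathbb E[F(g_\theta)\mid g]$ for $\theta\in[0,\pi/2]$. Here $F$ is a function of finitely many values of the field. Nelson's hypercontractive inequality [Nel73] states that
$$\|P_\theta F\|_2\le\|F\|_q,\qquad q=1+\cos^2\theta.\tag{5.2}$$

If $F$ is $C^1$ with bounded gradient, we view $\nabla F$ as a finitely supported signed measure on $\mathbb R^2$. For such a measure, let $\mathcal E(\nu)=\iint\mathbb E[g(x)g(y)]\,d\nu(x)\,d\nu(y)$. We have
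$$F(g_\theta)-F(g)=\int_0^\theta\langle\nabla F(g_t),\partial_tg_t\rangle\,dt,$$
and $\partial_tg_t$ is an independent copy of $g_t$. A standard Gaussian variable has $L^m$ norm at most $\sqrt m$. The inequalities of Minkowski and Jensen thus give the Maurey–Pisier bound (see [Pis86])
$$\|P_\theta F-F\|_m\le\theta\sqrt m\,\big\|\mathcal E(\nabla F)^{1/2}\big\|_m.\tag{5.3}$$

*Step 2: averaging spreads out the gradient.* The gradient $\nu=\nabla S$ is a random probability measure. By stationarity, $\mathbb E\nu$ is the average of the translates by $z,2z,\dots,Nz$ of a single probability measure.

Let $Q$ range over the squares $x+[-r,2r)^2$, $x\in r\mathbb Z^2$. Each has diameter less than $5r$, so $\mathbb E\nu(Q)\le5/N$. Each point lies in nine of them, so $\sum_Q\mathbb E\nu(Q)=9$. Let $Y=\max_QP_\theta\nu(Q)\in[0,1]$. Using (5.2), $\nu(Q)\le1$ and $\frac12\sin^2\theta\le\frac2q-1\le1$, we get
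$$\mathbb E Y^2\le\sum_Q\big(\mathbb E\nu(Q)\big)^{2/q}\le9\,(5/N)^{2/q-1}\le45\,N^{-(\sin^2\theta)/2}.$$
Choose $\theta$ with $\sin^2\theta=1/\Lambda$. For $4\le m\le\Lambda$,
$$\|Y^{1/2}\|_m\le(\mathbb EY^2)^{1/m}\le3e^{-\Lambda/2}\le3\Lambda^{-1/2}.$$

*Step 3: conclusion.* Since $\mathcal E(\nu)\le1$ and $\theta\le\frac\pi2\Lambda^{-1/2}$, (5.3) gives
$$\|S-P_\theta S\|_m\le\tfrac\pi2\sqrt m\,\Lambda^{-1/2}.$$
Next, $\nabla P_\theta S=\cos\theta\,P_\theta\nu$. Every disc of radius $r$ lies in some square $Q$, so $\mathcal E(P_\theta\nu)\le\omega+Y$. Apply (5.3) to $P_\theta S$ with the angle $\pi/2$:
$$\|P_\theta S-\mathbb ES\|_m\le\tfrac\pi2\sqrt m\,\big(\sqrt\omega+3\Lambda^{-1/2}\big).$$
The sum of the two bounds is at most $\frac{5\pi}2\sqrt{m\delta}$, which proves (5.1). ∎

### 5.2. Proof of Proposition 2.3

At each scale we remove the low frequencies, which are almost constant there, and apply Proposition 2.2 to the rest.

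Let $\mu$ be the spectral measure of $f$. It is a rotation-invariant probability measure, and $\kappa(x)=\int J_0(|\xi||x|)\,d\mu(\xi)$. The Bessel function satisfies $|J_0(t)|\le t^{-1/2}$, so (H2) gives $\mu(\{0\})=0$.

*Step 1: choice of the cut-off.* For integers $k,w\ge1$, let
$$b(k,w)=\mu\big(2^{-k-w}<|\xi|\le2^{-k+2w}\big).$$
Since $\sum_kb(k,w)\le3w$, at most $3w^2$ values of $k$ satisfy $b(k,w)>1/w$. Let $w_k$ be the largest $w\in\{1,\dots,k\}$ with $b(k,w)\le1/w$; the value $w=1$ always qualifies. If $w_k=w$, then $k=w$ or $b(k,w+1)>1/(w+1)$. Hence
$$\#\{k:w_k=w\}\le1+3(w+1)^2.\tag{5.4}$$

In the spectral representation of $f$, let $g_j$ be the part carried by $\{|\xi|\le2^{-j}\}$. It has a smooth version. Write $f_k=G_k+H_k$, where $G_k=g_{k+w_k}(2^k\,\cdot)$.

*Step 2: low frequencies.* Let $B$ be a disc centered at $0$ that contains all paths of $\mathcal A^v$. The partial derivatives of $G_k$ of orders $1$ to $3$ have variance at most $4^{-w_k}$. The Sobolev embedding $H^2(B)\subset C(B)$, applied to $\nabla G_k$, gives
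$$\mathbb E\max_B|G_k-G_k(0)|\le C2^{-w_k},$$
which is summable by (5.4). Since $\mu(\{0\})=0$, the variable $g_j(0)$ is the tail of a series of independent centered Gaussian variables with summable variances. So it tends to $0$ a.s. and in $L^1$. It follows that $\max_B|G_k|\to0$ a.s. and in $L^1$.

*Step 3: high frequencies.* The field $H_k$ is continuous and stationary, with variance at most $1$. Write $w=w_k$. For $|x|\ge2^{-w}|v|$,
$$\mathbb E[H_k(0)H_k(x)]=\int_{|\xi|>2^{-k-w}}J_0(2^k|\xi||x|)\,d\mu(\xi)\le\frac1w+(2^w|v|)^{-1/2}.$$
Apply Proposition 2.2 with $N=2^w$. For some $c=c(v)>0$ and all $\varepsilon\in(0,1]$,
$$\mathbb P\big[T_{\mathcal A}(H_k)>\mathbb E\,T_{\mathcal A^v}(H_k)+\varepsilon\big]\le60\exp\big(-c\varepsilon^2w_k^{1/3}\big).$$
This is summable by (5.4). By the Borel–Cantelli lemma, the proposition holds with $H_k$ in place of $f_k$. Replacing $H_k$ by $f_k$ changes both thresholds by at most $\max_B|G_k|$, so Step 2 completes the proof. ∎

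## 6. Sprinkled decoupling: the proof of Proposition 2.7

We use the following form of Slepian's inequality ([JPP83]; see also [Mui23, Section 2.1]). If $(X,Y)$ is a Gaussian vector with $\mathrm{Cov}(X_i,Y_j)\le0$ for all $i,j$, and $F,G$ are bounded, continuous and non-decreasing, then
$$\mathbb E[F(X)G(Y)]\le\mathbb E[F(X)]\,\mathbb E[G(Y)].$$

Let $Z$ be a standard Gaussian variable independent of $f$. The field $f+\sqrt\omega Z$ on $K_1$ and the field $f-\sqrt\omega Z$ on $K_2$ have non-positive cross-covariances. Their thresholds are $T_1'=T_1+\sqrt\omega Z$ and $T_2'=T_2-\sqrt\omega Z$.

By Lemma 5.1 and the inequality above, $\mathrm{Cov}(\psi(T_1'),\psi(T_2'))\le0$ for every bounded continuous non-decreasing $\psi$. Let $t=\ell+\varepsilon/2$, and let $\psi$ increase to the indicator of $(t,\infty)$. We obtain
$$\mathbb P[T_1'>t,\ T_2'>t]\le\mathbb P[T_1'>t]\,\mathbb P[T_2'>t].$$
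Let $\Delta=\mathbb P[\sqrt\omega|Z|\ge\varepsilon/2]\le e^{-\varepsilon^2/(8\omega)}$. Then
$$\begin{aligned}\mathbb P[T_1>\ell+\varepsilon,\ T_2>\ell+\varepsilon]&\le\Delta+\mathbb P[T_1'>t,\ T_2'>t]\\&\le\Delta+\big(\mathbb P[T_1>\ell]+\Delta\big)\big(\mathbb P[T_2>\ell]+\Delta\big)\\&\le\mathbb P[T_1>\ell]\,\mathbb P[T_2>\ell]+4\Delta.\qquad∎\end{aligned}$$
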